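\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\eps}{\varepsilon}
\newcommand{\phe}{\varphi}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
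\newtheorem{definition}[theorem]{Definition}

\title{Abel's theorem for zero-cycles with modulus\\ over an imperfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety over a separably closed field $K$ of characteristic $p$ with $[K:K^p]$ finite, and let $D$ be an effective divisor on $X$. We prove that for every $r$ the Chow group with modulus $\CH_0(X,D)^0/p^r$ is the group of $K$-points of a unipotent algebraic group, and that it is supported on a curve. There is no condition on $X$, although the differential forms that obstruct representability in Mumford's theorem remain visible modulo $p$. The Abel map is described by residues of de Rham--Witt forms.

As an application, a smooth projective variety in characteristic $p$ has no global differential forms of positive degree if and only if its group $\CH_0^0$ is divisible over every separably closed field.
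\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

For a curve with a modulus, the theorem of Abel and Rosenlicht identifies the classes of zero-cycles of degree $0$ with the points of an algebraic group \cite[V]{Se2}. In higher dimension, Russell \cite{Ru} constructed an Albanese variety with modulus over a perfect field. Over an algebraically closed field he showed that it is the largest algebraic quotient of a Chow group with modulus. Such a quotient usually loses most of the group: by Mumford \cite{Mu}, one holomorphic $2$-form on a complex surface makes $\CH_0$ too large to be algebraic.

We show that in characteristic $p$ Abel's theorem nevertheless holds for every smooth projective variety, provided that cycles are taken modulo a power of $p$. The base field is separably closed with finite degree of imperfection. The main example is the separable closure of a function field, over which zero-cycles are families of zero-cycles considered up to \'etale base change. Mumford's invariant of such a family survives modulo $p$. Hence our group cannot be built from the Albanese variety: it is non-zero for a K3 surface over the separable closure of its own function field. The Abel map depends on a point together with finitely many of its derivatives.

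For curves this is the theory of the Manin map in characteristic $p$, cf.\ \cite{Hr}. Weil restrictions along Frobenius, and the unipotent groups obtained from them, were used by Kato \cite{Ka} for $p$-primary \'etale cohomology over imperfect fields; see also \cite{Su}. The description of $K^M_n/p^r$ by logarithmic forms \cite{BK} is an analogue of our result for Milnor $K$-theory. Infinitesimal rational equivalence is studied in \cite{GG}, and its relation to zero-cycles with $p$-primary coefficients over local fields in \cite{KEW} and \cite{Lu}. Our proofs do not use these results. The cycle-theoretic input is a dimension count on curves of large genus.

\subsection{Leitfaden}

Let $K$ be a separably closed field of characteristic $p$ with $[K:K^p]=p^e<\infty$, and $k$ its algebraic closure. Let $X$ be a smooth projective $K$-variety of dimension $d\geq1$, let $D$ be an effective divisor, possibly $0$, and put $U=X\setminus D$. Fix $r\geq1$.

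\medskip
\textbf{Section \ref{sec:groups}} recalls the Weil restriction $V^{[m]}$ of a variety $V$ along the $m$-th power of Frobenius. It has the same $K$-points as $V$. We show that certain abstractly generated subgroups of algebraic groups become algebraic after such a restriction.

\medskip
\textbf{Section \ref{sec:chow}} treats the relative Chow group (Def.~\ref{DefCH}). On a surface, $M$ general points lie on a curve of genus $M+O(\sqrt M)$. Modulo $p^r$, a divisor class on a curve of genus $g$ is generically represented by at most $(1-\delta)g$ points, with $\delta>0$ independent of $g$. Thus the degree of a large cycle can always be lowered, and we deduce

\begin{theorem}\label{ThmCurve}
There is a smooth complete intersection curve $C\subset X$, not contained in $D$, such that $\CH_0(C,D\cdot C)\to\CH_0(X,D)/p^r$ is surjective.
\end{theorem}

\textbf{Section \ref{sec:abelian}} classifies the Witt vector valued functions on the arc space of a variety whose sum over two points stays regular when the points collide. They are residues of de Rham--Witt forms of degree $e$ (Prop.~\ref{Structure}).

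\medskip
\textbf{Section \ref{sec:albanese}} contains the main result.

\begin{theorem}\label{ThmMain}
There are an integer $m$, a smooth connected commutative unipotent $K$-group $G$ and a morphism $U^{[m]}\to G$ which induces an isomorphism
\[ \CH_0(X,D)^0/p^r\;\overset{\sim}{\longrightarrow}\;G(K). \]
\end{theorem}

In the notation of Sections \ref{sec:groups} and \ref{sec:abelian} it takes the following explicit form.

\begin{theorem}\label{ThmAbel}
There is a morphism $\phe:\Jet_q(U)\to W_r^n$ such that a cycle $\sum n_ix_i$ of degree $0$, with $x_i\in U(K)$, is divisible by $p^r$ in $\CH_0(X,D)$ if and only if $\sum n_i\phe(x_i)=0$. Locally on $U$, each component of $\phe$ is a finite sum of functions $x\mapsto c\,\sigma^\nu\Res_a(x^*\theta)$ with $c\in W_r(k)$ and $\theta\in W_r\Omega^e$.
\end{theorem}

For $e=0$ these functions are Witt vectors, as in \cite{Ru}. For $D=0$ we obtain a criterion for the vanishing of $G$.

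\begin{theorem}\label{ThmDiv}
\begin{enumerate}
\item[(a)] Suppose that $X_k$ has no non-zero global $j$-form for $1\leq j\leq e$, and no non-zero locally exact global $(e+1)$-form. Then $\CH_0(X)^0$ is divisible.
\item[(b)] Let $Y$ be a smooth projective variety over an algebraically closed field $k_0$ of characteristic $p$. Then $\CH_0(Y_L)^0$ is divisible for all separably closed $L\supset k_0$ if and only if $H^0(Y,\Omega^j_Y)=0$ for all $j>0$.
\end{enumerate}
\end{theorem}

For example, for an ordinary K3 surface over $k_0$ the group $\CH_0^0$ is divisible over $k_0(t)^{\rm sep}$, but not over $k_0(s,t)^{\rm sep}$. Part (b) is a version modulo $p$, in all dimensions, of Bloch's conjecture \cite{Bl}; for complex surfaces see \cite{OA}. Our results give no information on the divisible subgroup of the Chow group.

\section{Algebraic groups over an imperfect field}\label{sec:groups}

Fix a $p$-basis $t=(t_1,\dots,t_e)$ of $K$. Varieties are geometrically integral and quasi-projective, and algebraic groups are commutative. We write $\sigma$ and $\mathrm V$ for Frobenius and Verschiebung on Witt vectors.

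The $K$-points of a smooth $K$-scheme are dense. In particular, every $K$-point in the image of a smooth morphism lifts to a $K$-point. This is used without further mention.

\subsection{Weil restriction and arcs}

An \emph{extension} of $K$ will mean a separably closed field $L\supset K$ of which $t$ is a $p$-basis. It is separable over $K$.

Let $q=p^m$. For a quasi-projective $K$-scheme $V$ define $V^{[m]}$ by
\[ V^{[m]}(B)=V\big(B\otimes_{K,\Fr^m}K\big), \]
where the tensor product is a $K$-algebra through its right factor. The map $b\otimes c\mapsto b^qc$ gives a morphism $V^{[m]}\to V$, which is bijective on $L$-points for every extension $L$. For $V=\Af^1$, the coordinates of $x$ on $V^{[m]}$ are the $\lambda_I$ in $x=\sum t^I\lambda_I^q$.

The functor $V\mapsto V^{[m]}$ preserves fibre products and immersions, as well as \'etale, smooth, and smooth surjective morphisms \cite[7.6]{BLR}. It commutes with base change to extensions, and $(V^{[m]})^{[m']}=V^{[m+m']}$. The tangent space of $V^{[m]}$ at $x\in V(K)$ is $T_xV$, regarded as a vector space over $K^q\cong K$.

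Let $\tau:K\to K[[\eps]]=K[[\eps_1,\dots,\eps_e]]$ be the homomorphism lifting the identity with $\tau(t_i)=t_i+\eps_i$. Using $\tau$ as structure map, put
\[ \Jet_q(V)(B)=V\big(B[\eps]/(\eps_1^q,\dots,\eps_e^q)\big),\qquad \Arc(V)=\varprojlim_q\Jet_q(V)\otimes_Kk . \]
Since $B[\eps]/(\eps^q)=B\otimes_{K^q}K$, the scheme $\Jet_q(V)$ is the $m$-th Frobenius twist of $V^{[m]}$. It follows that $V^{[m]}$ is a smooth variety whenever $V$ is one.

A point $x\in V(K)$ gives a jet and an arc by composition with $\tau$, and we denote these again by $x$. This map $V(K)\to\Jet_q(V)(K)$ is induced by the relative Frobenius of $V^{[m]}$. So its image is dense if $V$ is smooth, and a function on $\Jet_q(V)$ gives a function on $V^{[m]}$ with the same values on $V(K)$. Conversely, for a morphism $\phe:V^{[m]}\to W_r^n$ the map $\sigma^m\circ\phe$ comes from a morphism on $\Jet_q(V)$.

\begin{definition}
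Let $V$ be a smooth variety. A property holds for a \emph{general} point of $V(K)$ if it holds for the $K$-points of a dense open subset of some $V^{[m]}$. Let $K\langle V\rangle$ be a separable closure of $\bigcup_mK(V^{[m]})$; this is an extension of $K$. A point of $V(L)$ is \emph{generic} if it is the image of the tautological point under a $K$-embedding $K\langle V\rangle\to L$.
\end{definition}

Smooth morphisms send generic points to generic points.

\subsection{Subgroups generated by families}

Let $G$ be a smooth algebraic group. A \emph{family} in $G(K)$ is the image of $V(K)$ under a morphism $V\to G$ from a $K$-scheme of finite type. Finite unions and sums of families are families, and so are their preimages under homomorphisms. The groups $G$ and $G^{[m]}$ have the same families.

The field $K$ admits quantifier elimination in the language with $\lambda$-functions \cite{De}. This says that a family is a finite union of sets $Y(K)$, with $Y$ locally closed in some $G^{[m]}$. Part (a) of the next lemma is well known, cf.\ \cite{BD}.

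\begin{lemma}\label{Closed}
Let $M\subset G(K)$ be a subgroup which is a family.
\begin{enumerate}
\item[(a)] $M=H(K)$ for a smooth closed subgroup $H$ of some $G^{[m]}$.
\item[(b)] If $M\supset p^rG(K)$, then $M$ is the kernel on $K$-points of a homomorphism $G^{[m]}\to W_r^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $m$ as above, and let $H$ be the closure of $M$ in $G^{[m]}$. It is a smooth subgroup, and $M$ contains the $K$-points of a dense open subset of $H$. Every element of $H(K)$ is a difference of two such points.

(b) The smooth group $G^{[m]}/H$ has $G(K)/M$ as its group of $K$-points. It is killed by $p^r$, hence unipotent. Over $k$ it embeds in some $W_s^n$ with $s\geq r$ \cite[V, \S1, 2.5]{DG}. Being reduced and killed by $p^r=\mathrm V^r\sigma^r$, it lies in $\mathrm V^{s-r}W_r^n$. After composition with a power of $\sigma$, the resulting homomorphism to $W_r^n$ is defined over $K$.
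\end{proof}

\begin{proposition}\label{Generated}
The subgroup of $G(K)$ generated by $p^rG(K)$ and a family is a family.
\end{proposition}

\begin{proof}
By Lemma \ref{Closed}(b), applied to $p^rG(K)$, we may assume $G=W_r^n$. We prove by induction on the dimension that in a split unipotent group $G$ the subgroup $M$ generated by $f(V(K))$ is a family, for any $f:V\to G$. The first step replaces $f$ by a map which generates separably, in the spirit of the maximal maps of \cite{Se1}.

Stratifying the closure of $V(K)$, we may assume that $V=\Spec B$ is a smooth variety with \'etale coordinates $y$. As $G(K)$ is a torsion group, we may also assume $f(v_0)=0$ for some $v_0\in V(K)$. Choose a surjection $u:G\to\mathbb G_{\rm a}$ with split kernel $G_1$.

Write $b\in B$ uniquely as $\sum t^Iy^J\lambda_{IJ}(b)^p$, with exponents $<p$. Let $B_n$ be the space of polynomials of degree $\leq n$ in fixed generators of the $K$-algebra $B$. Splitting off $p$-th powers from monomials gives $\lambda_{IJ}(B_n)\subset B_{n/p+n_0}$ for a constant $n_0$ (cf.\ \cite{An}). So for large $n$ the space $B_n$ is stable under all $\lambda_{IJ}$ and contains $u\circ f$.

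Put $E=\{b\in B_n\mid b(v_0)=0\}$ and $E_0=\ker(d:E\to\Omega_{B/K})$. For $b\in E_0$ we have
\[ b=\sum_It^I\lambda_{I0}(b)^p,\qquad\lambda_{I0}(b)\in E . \]
As $b$ runs through a basis of $E_0$, these equations define a smooth subgroup of the vector group $E^\vee$, with Lie algebra $(E/E_0)^\vee$. Let $H$ be its identity component. Evaluation gives a morphism $h:V\to H$, and $u\circ f$ is the composite of $h$ with a linear form.

Since $E/E_0$ injects into $\Omega_{B/K}$, the images of $dh$ at finitely many $K$-points span $\Lie H$. Hence the sum map $V^l\to H$ is smooth somewhere for large $l$. Then the sum map $\bar h:P=V^{2l}\to H$ is surjective on $K$-points. Let $\bar f:P\to G$ be the corresponding sum of copies of $f$. The sets
\[ \{\bar f(a)+\bar f(b)-\bar f(c)\mid\bar h(a)+\bar h(b)=\bar h(c)\},\qquad\{f(v)-\bar f(c)\mid h(v)=\bar h(c)\} \]
are families in $G_1(K)$. By induction the subgroup $M_1$ which they generate is a family. The family $\bar f(P(K))+M_1\subset M$ contains $f(V(K))$ and is closed under addition. So it equals $M$.
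\end{proof}

\section{Relative Chow group modulo $p^r$}\label{sec:chow}

\begin{definition}\label{DefCH}
A \emph{relation} is a pair $(C,f)$, where $C$ is the normalization of an integral curve in $X$ not contained in $D$, and $f$ is a non-constant rational function on $C$ with $f\equiv1\bmod D\cdot C$. The group $\CH_0(X,D)$ is the quotient of the group $Z_0(U)$ of zero-cycles by the divisors of all relations. We put $A(X)=\CH_0(X,D)/p^r$. A superscript $0$ denotes the part of degree $0$.
\end{definition}

This is the definition of \cite{KS}. The modulus on $C$ used in \cite{Ru} is $(D-D_{\rm red})\cdot C+(D\cdot C)_{\rm red}$. The two definitions give the same projective system as $D$ runs through the divisors with a given support. Subvarieties of $X$ carry the induced modulus.

\subsection{Moving points}

\begin{lemma}\label{Spread}
Let $L$ be an extension of $K$. A linear relation in $A(X_L)$ between points of $U(L)$ is defined over the function field of a smooth $K$-variety $B$. After shrinking $B$, it specializes to a relation in $A(X)$ at every point of $B(K)$.
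\end{lemma}

\begin{proof}
The first assertion holds because $L/K$ is separable. After shrinking $B$, each $(C,f)$ involved extends to a flat family of curves with a finite flat map $f$ to $\mathbb P^1_B$, such that $f^{-1}(1)$ contains the pull-back of $D$ as a subscheme. On a fibre, the cycle $f^{-1}(0)-f^{-1}(\infty)$ is a sum of divisors of relations on the normalized components.
\end{proof}

\begin{lemma}\label{Insep}
Let $P\in U$ be a closed point. There is a relation $(C,f)$ with divisor of poles $P+E$ and divisor of zeros $E'$, where $E$ and $E'$ are sums of distinct $K$-points. The points of $E$ may be taken in a given neighbourhood of $P$. In particular $f$ is generically \'etale, and $U(K)$ generates $\CH_0(X,D)$.
\end{lemma}

\begin{proof}
A general complete intersection curve $C$ of large degree through $P$ is regular at $P$ and smooth elsewhere. Choose $E$ such that $\sO_C(P+E-D\cdot C)$ is very ample. Let $f-1$ be a general section of this sheaf, and apply Bertini's theorem.
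\end{proof}

Put $H_1=U$ and $H_2=\Hilb^2(U)$. Both are smooth varieties.

\begin{lemma}\label{Move}
For $j=1,2$ there are a smooth surjection $z:P_j\to H_j$ and finitely many morphisms $y_i:P_j\to U$, such that each $(z,y_i):P_j\to H_j\times U$ is smooth and
\[ z(w)=\sum\pm\,y_i(w)\quad\text{in }\CH_0(X_L,D_L) \]
for all extensions $L$ and all $w\in P_j(L)$. The signs do not depend on $w$.
\end{lemma}

\begin{proof}
Consider pairs $(Z,C)$, where $Z\in H_j$ and $C\supset Z$ is a smooth curve cut out by $d-1$ equations of a fixed large degree. Their parameter space is smooth and surjective over $H_j$. The triples $(Z,C,y)$ with $y\in(C\cap U)\setminus Z$ form a space which is smooth over $H_j\times U$.

Let $C$ have genus $g$, put $\fm=D\cdot C$, and take $n\geq2g+\deg\fm$. The map from $\operatorname{Sym}^n(C\cap U)$ to the Picard scheme of degree $n$ and modulus $\fm$ is smooth and surjective with irreducible fibres. So the pairs $(E,E')$ of effective divisors of degrees $n$ and $n+j$ with $Z+E\sim_\fm E'$ form an irreducible variety, which is smooth over both symmetric powers. Take the open subset where $E$ and $E'$ are reduced and disjoint from $Z$, and order their points. Letting $(Z,C)$ vary gives $P_j$.
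\end{proof}

We say that a smooth closed subvariety $Y\not\subset D$ \emph{carries} $A(X)$ if $A(Y_L)\to A(X_L)$ is surjective for all extensions $L$.

\begin{lemma}\label{Criterion}
Suppose that for some $N\geq1$ the sum of the coordinates of the tautological point of $U^N$ over $L=K\langle U^N\rangle$ lies in the image of $A(Y_L)$. Then $Y$ carries $A(X)$.
\end{lemma}

\begin{proof}
We compute in the cokernel. By Lemmas \ref{Spread} and \ref{Insep}, enlarging the extension induces an injection of cokernels. Let $x,x'\in U(L)$ be generic, and let $(x_2,\dots,x_N)$ be generic over $L$. Both $(x,x_2,\dots,x_N)$ and $(x',x_2,\dots,x_N)$ are generic, so $x$ and $x'$ have the same class.

Now let $x\in U(L)$ be arbitrary. A generic point of a component of $z^{-1}(x)\subset P_{1,L}$ expresses $x$ as a combination of generic points, of total degree $1$. So all points have the same class. This class is $0$, as one sees by taking a point of $Y\cap U$.
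\end{proof}

\subsection{Jacobians with modulus}

For the rest of this section put
\[ q=p^{4r},\qquad F=K^q,\qquad Q=[K:F],\qquad\ul V=V^{[4r]}. \]
It is essential that these do not depend on the genus of the curves below. Tangent spaces of $\ul V$ are regarded as $F$-vector spaces.

\begin{lemma}\label{Multiples}
Let $P$ be a smooth variety parametrizing smooth projective curves of genus $g$ with a modulus, and let $\sJ\to P$ be their generalized Jacobian. There is a smooth variety $B$ with a morphism $\beta:B\to\ul{\sJ}$ such that $B\to\ul P$ is smooth and
\begin{enumerate}
\item[(i)] $\beta(b)\in p^r\sJ_C(L)$ for each $b\in B(L)$ over $C\in P(L)$;
\item[(ii)] on the fibres over $P(K)$, the differential of $\beta$ has rank $\geq g/2$ at each $K$-point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the relative dimension of $\sJ$. Let $N$ be the kernel of $p^r$, and $N_i\subset N$ the kernel of the $i$-th relative Frobenius. After shrinking $P$, the group $N_{4r}$ is finite and flat. Multiplication by $p^r$ factors as
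\[ \sJ\overset{\alpha}{\longrightarrow}\sJ'=\sJ/N_{4r}\overset{\beta}{\longrightarrow}\sJ . \]
Take a non-empty affine open $\Spec R'\subset\sJ'$, with preimage $\Spec R$. Then $R^q\subset R'\subset R$.

The closure of the image of $\ul{\Spec R}$ in $\ul{\Spec R'}$ is a variety. It is generically smooth over $\ul P$, because $\ul{\Spec R}$ is smooth over $\ul P$. Its fibre over a general $C\in P(K)$ dominates $\sJ'_C$, and so has dimension $\geq h$. Let $B$ be the open subset where it is smooth over $\ul P$.

For $u\in R$, the function $u^q\in R'$ maps $B$ into the line in $\ul{\Af^1}$ corresponding to $F\subset K$, since it does so on a dense set of points. Therefore, for $b\in B(L)$, the rule $u\mapsto u^q(b)^{1/q}$ defines an $L$-point of $\sJ$ over $b$. This proves (i).

Let $b\in B(K)$ lie over $C$, and let $\mathfrak t\subset\Lie\sJ'_C$ be the tangent space of the fibre of $B$. Then $\dim_F\mathfrak t\geq h$, and the $K$-linear forms $d(u^q)$ on $\Lie\sJ'_C$ map $\mathfrak t$ into $F$. These forms separate the points of $\ker d\beta=\Lie(N/N_{4r})_C$, because $(N/N_{4r})_C$ embeds in the Frobenius twist $\sJ_C^{(q)}$. Hence
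\[ \dim_F(\mathfrak t\cap\ker d\beta)\leq s:=\dim_K\ker d\beta . \]
On this fibre the orders of the groups $N_i/N_{i-1}$ do not increase with $i$, and for $i=4r+1$ the order is $p^s$. Considering the affine and the abelian part of $\sJ_C$ shows that $N_{4r+1}$ has order at most $p^{(4r+1)(h-g)+2rg}$. Thus $s\leq h-g+g/2$, and (ii) follows.
\end{proof}

The next proof follows the classical argument, going back to Terracini and Palatini, that the secant varieties of a curve have the expected dimension.

\begin{lemma}\label{Secant}
Let $C$ be a smooth projective curve of genus $g$ with a modulus $\fm$ of degree $\mu$, and $J$ its generalized Jacobian. Let $\fb\subset\Lie J$ be an $F$-subspace of dimension $\geq g/2$. Assume
\begin{equation}\label{ineq}
n>g+\mu-\frac{g}{2Q},\qquad\min(n,g)>2g-2+\mu-2n .
\end{equation}
Then for general $x=(x_1,\dots,x_n)\in(C\setminus\fm)^n(K)$, the space $\Lie J$ is the sum of $\fb$ and the images of the tangent lines $T_{x_i}C$.
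\end{lemma}

\begin{proof}
A non-zero $F$-linear form $K\to F$ identifies the $F$-dual of $\Lie J$ with $H^0(C,\Omega_{C/K}(\fm))$. The annihilator $E$ of $\fb$ has dimension at most $Q(g+\mu)-g/2<Qn$. We have to show that the evaluation map
\[ \mathrm{ev}_x:E\longrightarrow\bigoplus_i\Omega_{C/K}|_{x_i}\cong K^n \]
is injective for general $x$. These maps form a homomorphism of vector bundles on $\ul{(C\setminus\fm)}^n$. Suppose that its kernel has a non-zero rational section $x\mapsto\omega_x$.

The classes of the bundles $\Omega_{C/K}(\fm-2\sum x_i)$ form a variety of dimension $\min(n,g)$. This exceeds their degree, so a general one has no section. Thus for general $x$ the form $\omega_x$ has a simple zero at some $x_i$.

Differentiate the identities $\omega_x(x_j)=0$ in the direction of a vector $v\in T_{x_i}C$. We obtain an element of $E$ which vanishes at $x_j$ for $j\neq i$. Its value at $x_i$ is minus the derivative of the form $\omega_x$ along $v$, and so can be prescribed. Hence the image of $\mathrm{ev}_x$ contains the $i$-th summand.

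This means that omitting the $i$-th summand lowers the generic rank of $\mathrm{ev}$ by $Q$. By symmetry the same holds for every $i$. So $\mathrm{ev}_x$ is surjective, contrary to $\dim_FE<Qn$.
\end{proof}

\subsection{Surfaces}

Let $X$ be a surface with a very ample sheaf $\sO(1)$, and fix $x_0\in U(K)$.

\begin{definition}
A \emph{correspondence of type $(m,n)$} is a smooth variety $T$ with smooth morphisms $a:T\to\ul U^m$ and $b:T\to\ul U^n$ such that
\[ \sum_i\big(a_i(w)-x_0\big)=\sum_i\big(b_i(w)-x_0\big)\quad\text{in }A(X_L) \]
for all extensions $L$ and all $w\in T(L)$.
\end{definition}

Correspondences can be transposed. They can also be composed, by taking a component of the fibre product, which is non-empty because $\ul U^n$ is irreducible.

\begin{proposition}\label{Reduce}
There is $N_0$ such that a correspondence of type $(N,N_0)$ exists for every $N\geq N_0$.
\end{proposition}

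\begin{proof}
It suffices to find one of type $(M,M-1)$ for all large $M$. Choose $\nu$ minimal such that the members of $|\sO(\nu)|$ through $x_0$ form a system of dimension $\geq M$. Let $P$ be the open set of its smooth members, and $\sC\to P$ the universal curve with the points over $D$ removed. By Riemann--Roch and adjunction, these curves have genus $g=M+O(\sqrt M)$, and their modulus has degree $\mu=O(\sqrt M)$. So \eqref{ineq} holds for $n=M$ and $n=M-1$ when $M$ is large.

Take $B$ from Lemma \ref{Multiples}. For these two values of $n$ consider the smooth variety $T_n=B\times_{\ul P}\ul{\sC^n}$, where $\sC^n$ is the fibre power over $P$. It has two morphisms
\[ T_n\to\ul U^n,\quad(b,x)\mapsto x,\qquad\qquad T_n\to\ul{\sJ},\quad(b,x)\mapsto\beta(b)+\sum(x_i-x_0). \]
The first is generically smooth, since $n\leq\dim P$ general points on a member of $P$ impose independent conditions. The second is generically smooth by Lemmas \ref{Multiples}(ii) and \ref{Secant}. Shrink $T_n$ so that both are smooth. By Lemma \ref{Multiples}(i), any component of $T_M\times_{\ul{\sJ}}T_{M-1}$ is a correspondence.
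\end{proof}

We pass from bounded degree to a fixed curve. Over $\mathbb C$ the corresponding step is due to Roitman \cite{Ro}. Here transversality is needed in order to obtain rational points.

\begin{proposition}\label{Surface}
For all large $\nu$, a general curve $C\in|\sO(\nu)|(K)$ carries $A(X)$.
\end{proposition}

\begin{proof}
Put $c=\dim\ul U^{N_0}$ and fix $N>2c$. For $x\in U^N(K)$ put $T_x=\bigoplus T_{x_i}X$. Let $\ff(x)\subset T_x$ be the sum of the $F$-subspaces $da(\ker db_w)$, taken over all correspondences $T$ of type $(N,n)$, for any $n$, and all $w\in T(K)$ with $a(w)=x$.

\textbf{Step 1:} One pair $(T,w)$ yields all of $\ff(x)$.

Let $(T_1,w_1)$ and $(T_2,w_2)$ yield $\ff_1$ and $\ff_2$. The composite $T_1\times_{b,b}T_1$ has type $(N,N)$. Its tangent space at $(w_1,w_1)$ has image
\begin{equation}\label{self}
\{(v,v')\in T_x\times T_x\mid v-v'\in\ff_1\}.
\end{equation}
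Composing it with $T_2$ gives a pair which yields $\ff_1+\ff_2$.

\textbf{Step 2:} For general $x$ there are $K$-lines $l_i\subset T_{x_i}X$ with $\ff(x)+\bigoplus l_i=T_x$.

Choose a basis $\xi_1,\xi_2$ of vector fields on an open subset of $U$. For disjoint sets of indices $I_1,I_2$ put
\[ \ff(x;I_1,I_2)=\ff(x)+\sum_{i\in I_1}K\xi_1(x_i)+\sum_{i\in I_2}K\xi_2(x_i). \]
By Step 1, semicontinuity on $T$ and smoothness of $a$, the dimension of this space takes its maximum for general $x$. By symmetry the maximum depends only on $(|I_1|,|I_2|)$.

For $I_1=I_2=\emptyset$ the codimension is at most $c$, by Proposition \ref{Reduce}. So there is a pair $(n_1,n_2)$ with $n_1+n_2\leq c$ at which raising either entry by $1$ does not raise the maximum. For general $x$ and any $I_1,I_2$ of these sizes, $\ff(x;I_1,I_2)$ then contains $T_{x_i}X$ for all $i\notin I_1\cup I_2$. Use two such pairs $(I_1,I_2)$ with disjoint unions.

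\textbf{Step 3:} Fix such an $x$ with distinct coordinates. By Step 1 and \eqref{self}, there is a correspondence $T$ of type $(N,N)$ with a point $w$ over $(x,x)$, at which the tangent relation is $v-v'\in\ff(x)$.

For large $\nu$, the $x_i$ impose independent conditions on $|\sO(\nu)|$, and some smooth member $C$ passes through them with tangent lines $l_i$. Let $\sC\to P$ be the family of all smooth members, restricted to $U$. Near $((C,x),w)$ the scheme $\ul{\sC^N}\times_{\ul U^N,a}T$ is smooth over $\ul P$. On its fibre over $C$ the differential of $b$ is surjective, by Step 2. So its map to $\ul P\times\ul U^N$ is smooth at this point.

It follows that for all $L$-points $(C',x')$ of a dense open subset of $\ul P\times\ul U^N$, the class of $\sum x'_i$ comes from $C'$. Now apply Lemma \ref{Criterion}.
\end{proof}

\subsection{Arbitrary dimension}

The following statement contains Theorem \ref{ThmCurve}.

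\begin{theorem}\label{Carry}
Some smooth complete intersection curve in $X$ carries $A(X)$.
\end{theorem}

\begin{proof}
We may assume $d\geq3$. By induction it suffices to find a smooth hypersurface section which carries $A(X)$.

Take a general linear projection $X\dashrightarrow\mathbb P^{d-2}$. Let $x$ be the tautological point of $U$ over $K\langle U\rangle$, and $b$ its image. Then $b$ is defined over the subfield $K_1=K\langle\mathbb P^{d-2}\rangle$. The linear section $X_b$ is a smooth surface over $K_1$, and it contains $x$.

Choose $\nu$ so large that Proposition \ref{Surface} applies to $X_b$ and that $H^0(X,\sO(\nu))\otimes K_1\to H^0(X_b,\sO(\nu))$ is surjective. The $K$-points of an affine space remain dense over $K_1$. Hence a general $Y\in|\sO_X(\nu)|(K)$ is smooth, and $Y\cap X_b$ carries $A(X_b)$. The class of $x$ therefore comes from $Y$, and Lemma \ref{Criterion} applies.
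\end{proof}

\section{Abelian functions}\label{sec:abelian}

Let $V$ be a smooth $K$-variety of dimension $d$.

\begin{definition}
A function $\phe:\Arc(V)\to W_r$ is \emph{Abelian} if $\phe(x)+\phe(x')$, on $\Arc(V^2\setminus\Delta)$, is the pull-back of a function $\phe_2:\Arc(\Hilb^2V)\to W_r$.
\end{definition}

We call $V$ a \emph{chart} if it is affine and has \'etale coordinates $y_1,\dots,y_d$. Every finite subset of a smooth variety lies in a chart.

\subsection{Residues}\label{sec:res}

All de Rham--Witt complexes \cite{Il} are taken over $\mathbb F_p$ unless a base is indicated. We use two known facts about them.

First, $W_r\Omega^j$ is a presheaf with transfers on smooth schemes over a perfect field. A finite surjective morphism acts by a trace map which is linear over the Witt vectors of its target (\cite{CR}, \cite[App.~B]{KSY}). By passage to the limit the same holds for smooth $K$-schemes, and for regular curves finite over smooth $K$-curves. In particular $z^*\theta\in W_r\Omega^j_K$ is defined for a zero-cycle $z$, and $b^*Z^*\theta=(Z_b)^*\theta$ for a finite correspondence $Z$ and a $K$-point $b$ of its source.

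Second, for an $\mathbb F_p$-algebra $B$ the complex $W_r\Omega^\bullet_{B[\eps^{\pm1}]/B}$ is graded by $\mathbb Z[1/p]^e$. Its part of degree $0$ is the exterior algebra over $W_r(B)$ on the $\dlog[\eps_i]$ (\cite{LZ}, \cite[10.4]{BMS}). Let $\Res$ be the coefficient of $\dlog[\eps_1]\cdots\dlog[\eps_e]$. It is $W_r(B)$-linear and natural in $B$, and it commutes with restriction and with $\mathrm V$.

For $a\in\mathbb N^e$ put $\Res_a(\theta)=\Res([\eps]^{-a}\theta)$. On forms over $B[\eps]$, the grading shows that $\Res_a$ factors through the forms over $B[\eps]/(\eps^q)$ as soon as $q>p^{r-1}\max a_i$. So it is defined for forms over $B[[\eps]]$.

For $\theta\in W_r\Omega^e(V)$ we thus obtain a function
\[ \langle\theta\rangle_a:\Arc(V)\to W_r,\qquad x\mapsto\Res_a(x^*\theta). \]
It factors through a jet scheme whose order depends only on $r$ and $a$. Its value at $x\in V(K)$ is $\lambda_a(x^*\theta)$, where $\lambda_a=\Res_a\circ\,\tau:W_r\Omega^e_K\to W_r(K)$ is additive.

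\subsection{Structure of Abelian functions}

\begin{proposition}\label{Structure}
An Abelian function on a chart $V$ is a finite sum of functions $c\,\sigma^\nu\langle\theta\rangle_a$, with $c\in W_r(k)$, $\nu\geq0$ and $\theta\in W_r\Omega^e(V)$.
\end{proposition}

The proof follows after two lemmas. The coordinates $y$ identify the formal scheme $V\hat\otimes_\tau k[[\eps]]$ with $V_k\hat\otimes k[[\eps]]$, and likewise for $\Hilb^2V$. So $\Arc(V)$ is the spectrum of
\[ B=\sO(V_k)\big[\,y_{j,b}\mid1\leq j\leq d,\ 0\neq b\in\mathbb N^e\,\big]. \]
The universal arc $x$ is given by $y_j(\eps)=\sum_by_{j,b}\,\eps^b$, with $y_{j,0}=y_j$. Rescaling the $\eps_i$ grades $B$, and $y_{j,b}$ has weight $b$.

Put $R_a=k[\eps]/(\eps_1^{a_1+1},\dots,\eps_e^{a_e+1})$. Let $Y_b$ be the vector of $b$-th Hasse derivatives of $y(\eps)$. Then $B\otimes R_a$ is a polynomial ring over $x^*\sO(V_k)\otimes R_a$ in the entries of the $Y_b$, $b\neq0$, since this holds modulo $\eps$. We write $\partial_1y,\dots,\partial_ey$ for the first derivatives.

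For $\theta\in W_r\Omega^e(V_k\times\Gm^e)$ we abbreviate $\Res(x^*\theta)\in W_r(B)$ to $\Res\theta$. For an ordinary form $\omega\in\Omega^{j+e}(V_k\times\Gm^e)$, let $\Res\omega\in\Omega^j_B$ be the coefficient of $\dlog\eps_1\cdots\dlog\eps_e$ in $x^*\omega$. This map commutes with $d$, and with the inverse Cartier operator $C^{-1}$ modulo exact forms.

For $a\in\mathbb N^e$ let $\sH_a^{j+e}$ be the space of forms
\[ \omega=\eps^{-a}\sum_I\omega_I\wedge\bigwedge_{i\notin I}\dlog\eps_i,\qquad I\subset\{i\mid a_i>0\},\quad\omega_I\in\Omega^{j+|I|}(V_k). \]
These spaces form a complex. On tangent vectors $v_1(\eps),\dots,v_j(\eps)$, the form $\Res\omega$ takes as its value the coefficient of $\eps^a$ in
\begin{equation}\label{formula}
\sum_I\pm\,\eps^I\,\omega_I\big(v_1,\dots,v_j,(\partial_iy)_{i\in I}\big).
\end{equation}
If $j\geq1$ and $\Res\omega=0$, multiplying $v_1$ by monomials shows that \eqref{formula} vanishes in $B\otimes R_a$. The $\partial_iy$ are independent variables, so $\omega=0$. Thus \emph{$\Res$ is injective on $\sH_a^{j+e}$ for $j\geq1$.}

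\begin{lemma}\label{ResAbelian}
The function $\Res\theta$ is Abelian for every $\theta\in W_r\Omega^e(V_k\times\Gm^e)$.
\end{lemma}

\begin{proof}
The universal subscheme is a finite correspondence $Z$ from $\Hilb^2V_k$ to $V_k$. Take $\phe_2=\Res(Z^*\theta)$.
\end{proof}

\begin{lemma}\label{Euler}
Let $\phe\in B$ be Abelian and homogeneous of weight $a$. Then $d\phe=\Res(d\theta)$ for some $\theta\in\sH_a^e$.
\end{lemma}

\begin{proof}
Form the Euler--Lagrange expressions
\[ E_j=\sum_b\frac{\partial\phe}{\partial y_{j,b}}\,\eps^{a-b}\ \in B\otimes R_a . \]
They are characterized by the fact that $d\phe(v)$ is the coefficient of $\eps^a$ in $E\cdot v=\sum E_jv_j(\eps)$. We regard $E\cdot v$ as a polynomial $P(Y;v)$ in $v$ and in the coefficients $Y_b$, $b\neq0$, of the series $Y=\sum Y_b\eta^b$.

\textbf{Step 1:} Invariance of $P$.

Consider the open subset of $\Hilb^2V_k$ consisting of the subschemes which $y_1$ embeds in $\Af^1$. On its universal double cover, the two points $x,x'$ are given by
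\[ y_j=w_j+u_jy_1,\qquad y'_j=w_j+u_jy'_1\qquad(j\geq2). \]
The functions $y_1,y'_1,u_j,w_j$ are \'etale coordinates on the cover. The functions $s=y_1+y_1'$, $\pi=y_1y'_1$, $u_j,w_j$ are \'etale coordinates on the Hilbert scheme.

Let $E_s$ and $E_\pi$ be the Euler--Lagrange expressions of $\phe_2$ for $s$ and $\pi$, and put $v=(1,u_2,\dots,u_d)$. Varying $y_1$ and $y_1'$ gives
\[ E(x)\cdot v=E_s+y_1'E_\pi,\qquad E(x')\cdot v=E_s+y_1E_\pi . \]
So these two expressions agree modulo $y_1'(\eps)-y_1(\eps)$. The higher Hasse derivatives of the coordinates are independent variables. We obtain the polynomial identity
\[ P(Y+S\mathbf v;v)=P(Y;v), \]
where $S$ is any series in $\eta$ without constant term, and $\mathbf v$ is any vector of series with constant term $v$ and first entry $1$.

Taking $\mathbf v=v$ shows that $P$ is invariant under adding multiples of $v$ to any $Y_b$ with $b\neq0$. Taking non-constant $\mathbf v$ shows that for $|b|\geq2$ it is also invariant under adding to $Y_b$ any vector with first entry $0$. Hence $P$ depends only on $v$ and the $\partial_iy$. It is invariant under $\partial_iy\mapsto\partial_iy+cv$, and by homogeneity this holds for arbitrary $v$.

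\textbf{Step 2:} $P$ comes from a differential form.

Expanding the coefficients of $P$ in a $k$-basis, we may treat $P$ as a polynomial over $k$. Consider a component of degree $n$ in $w=\partial_iy$, and fix the other derivatives. Put $h(\alpha,\beta,\gamma,\delta)=P(\alpha w+\beta v;\gamma w+\delta v)$. By invariance,
\[ h=(\alpha\delta-\beta\gamma)^n\,\delta^{-n}\,h(1,0,\gamma,\delta). \]
The last factor is linear and $h$ is a polynomial. So $h=0$ if $n\geq2$.

Thus $P$ is a sum of terms which are multilinear in $v$ and $(\partial_iy)_{i\in I}$. Each term vanishes when $\partial_iy=v$ for some $i\in I$, and so it is alternating. If $\eps^b$ is given weight $-b$, then $E$ has weight $0$. Hence the coefficients of the term indexed by $I$ lie in $\eps^I\sO(V_k)$. Comparison with \eqref{formula} gives $d\phe=\Res\omega$ for some $\omega\in\sH_a^{1+e}$.

\textbf{Step 3:} $\omega$ is exact.

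From $\Res d\omega=0$ we get $d\omega=0$. If $p\nmid a_i$ for some $i$, contraction with $\eps_i\partial/\partial\eps_i$ gives a primitive, up to a non-zero scalar. If $a=pa'$, the Cartier isomorphism on $V_k$ gives $\omega=d\theta+C^{-1}\omega'$ with $\omega'\in\sH_{a'}^{1+e}$. Then $C^{-1}\Res\omega'$ is exact. By the Cartier isomorphism for $B$ we have $\Res\omega'=0$, and so $\omega'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Structure}]
We first show that $\phe=\sum\sigma^\nu\Res\theta_\nu$ for forms $\theta_\nu$ on $V_k\times\Gm^e$.

Let $r=1$. The homogeneous components of $\phe$ are Abelian, so assume that $\phe$ has weight $a$. If $a=0$, then $\phe=\Res(\phe\dlog\eps_1\cdots\dlog\eps_e)$. Otherwise, by Lemmas \ref{ResAbelian} and \ref{Euler}, some $\phe-\Res\theta$ is Abelian with differential $0$. The associated function on $\Arc(\Hilb^2V)$ then has differential $0$ as well. Both are therefore $p$-th powers, and $\phe-\Res\theta=\psi^p$ with $\psi$ zero or Abelian of weight $a/p$. We conclude by induction on $|a|$.

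For general $r$, apply this to the first Witt component and lift the forms to $W_r\Omega^e$. After subtraction we are left with $\mathrm V\phe'$, where $\phe'$ is Abelian of length $r-1$. Since $\mathrm V$ commutes with $\sigma$ and $\Res$, induction on $r$ applies.

Finally, $\sO(V)\otimes_{\mathbb F_p}k\to\sO(V)\otimes_\tau k[\eps]/(\eps^q)$ is surjective, because $\eps_i$ is the image of $t_i\otimes1-1\otimes t_i$. As $k$ is perfect, every de Rham--Witt form on the target is a $W_r(k)$-linear combination of forms coming from $V$. Writing $\theta_\nu$ as $[\eps]^{-a}$ times a form on $V_k\times\Af^e$ now gives the assertion.
\end{proof}

\section{The Albanese group modulo $p^r$}\label{sec:albanese}

Let $C_0$ be a curve as in Theorem \ref{Carry}, and $J$ its Jacobian of modulus $D\cdot C_0$. Choose $x_0\in(C_0\cap U)(K)$. We write $\pi:J(K)\to A(X)^0$ for the natural surjection.

\subsection{Construction of an Abel map}

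\begin{proposition}\label{Lift}
There are a subgroup $\sA\subset W_r^n(K)$, a homomorphism $\pi:\sA\to A(X)^0$, and a morphism $\phe:\Jet_q(U)\to W_r^n$ with Abelian components, such that
\[ \phe(x)\in\sA,\qquad\pi\phe(x)=x-x_0\qquad\text{for all }x\in U(K). \]
\end{proposition}

\begin{proof}
Apply Theorem \ref{Carry} to the tautological point over $K\langle U\rangle$, and spread out as in Lemma \ref{Spread}. We obtain a variety $S'$, an \'etale morphism $S'\to S=U^{[m]}$ and a morphism $\psi:S'\to J$, such that $\pi\psi(s)=x-x_0$ whenever $s\in S'(K)$ lies over $x$.

The following elements form finitely many families in $\ker\pi$:
\begin{enumerate}
\item[(i)] $\psi(s)-\psi(s')$, for $s,s'$ over the same point;
\item[(ii)] $\sum_{l=1}^j\psi(s_l)-\sum_i\pm\psi(s'_i)$, for $j=1,2$ and $w\in P_j(K)$ as in Lemma \ref{Move}, where $z(w)$ is reduced, the $s_l$ lie over its points, and $s_i'$ lies over $y_i(w)$.
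\end{enumerate}
Their parameter spaces are \'etale over $S$ and $P_j^{[m]}$ respectively, hence smooth. Together with $p^rJ(K)$ they generate a subgroup of $\ker\pi$. By Proposition \ref{Generated} and Lemma \ref{Closed}, this subgroup is the kernel on $K$-points of some $\iota:J^{[m']}\to W_r^n$. So $\pi$ factors through $\sA=\iota(J(K))$.

Apply the functor $(\ )^{[m']}$ to all the data, and write $m$ for $m+m'$. Now $\iota\psi$ is a morphism. By (i) it descends to a morphism $\phe$ on the open image $S^\circ$ of $S'$ in $S$. Put $\phe_1=\phe$, and let $\phe_2$ be the rational function on $H_2^{[m]}$ induced by $\phe(x)+\phe(x')$. By (ii),
\begin{equation}\label{extend}
\phe_j\circ z=\sum\pm\,\phe\circ y_i
\end{equation}
as rational functions on $P_j^{[m]}$.

The right side is regular on the open set where all $y_i$ lie in $S^\circ$. This set is dense in every fibre of $z$, since the maps $(z,y_i)$ are smooth. So it is smooth and surjective over $H_j^{[m]}$, and $\phe_j$ is regular everywhere. Equation \eqref{extend} for $j=1$ also gives $\phe(x)\in\sA$ and $\pi\phe(x)=x-x_0$ for all $x\in U(K)$. Replacing $\iota$ by $\sigma^m\iota$, we obtain functions on the jet schemes.
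\end{proof}

\subsection{Finiteness of the relations}

Keep $\phe$, $\sA$ and $\pi$ as in Proposition \ref{Lift}. For a relation $(C,f)$, the function $1/(1-f)$ makes $C\setminus f^{-1}(1)$ finite over $\Af^1$. This defines a finite correspondence $Z$ from $\Af^1$ to $U$, with
\[ Z_a-Z_0=\operatorname{div}\big(1-a(1-f)\big)\qquad(a\in K). \]
These cycles vanish in $\CH_0(X,D)$, and $Z_1-Z_0=\operatorname{div}(f)$. We refer to $Z$ as a relation too.

\begin{lemma}\label{Transfer}
The map $\phe$ extends to a homomorphism $Z_0(U)\to\sA$ with $\pi\phe(z)=z-(\deg z)x_0$. For every relation $Z$, the map $a\mapsto\phe(Z_a)$ is given by a morphism $\Phi_Z$ from a jet scheme of $\Af^1$ to $W_r^n$.
\end{lemma}

\begin{proof}
On a chart $V\subset U$ write $\phe=\sum c_i\sigma^{\nu_i}\langle\theta_i\rangle_{a_i}$ by Proposition \ref{Structure}, with $c_i\in W_r^n(k)$. For a zero-cycle $z$ on $V$ put
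\[ \phe(z)=\sum c_i\,\sigma^{\nu_i}\lambda_{a_i}(z^*\theta_i)\ \in W_r^n(k). \]
If $Z$ is a finite correspondence from a smooth curve $B$ to $V$, then $b\mapsto\phe(Z_b)$ is given by the function
\begin{equation}\label{PhiZ}
\sum c_i\,\sigma^{\nu_i}\langle Z^*\theta_i\rangle_{a_i}
\end{equation}
on $\Arc(B)$.

Let $P$ be a closed point, and let $Z$ be a relation as in Lemma \ref{Insep}, so that $Z_0=P+E$ and $Z_1=E'$. Two expressions for $\phe$ near $P$ give two functions \eqref{PhiZ} near $0\in\Af^1$, if $E$ is chosen in both charts. They agree at all $a\in K$ over which $Z$ is \'etale, since there $Z_a$ consists of $K$-points. By density they agree at $0$. So $\phe(P)$ is well defined.

For an arbitrary relation, each fibre lies in a chart. The functions \eqref{PhiZ} therefore glue to a function $\Phi_Z$ on $\Arc(\Af^1)$.

Return to the relation attached to $P$. Its function $\Phi_Z$ has $K$-rational values on a dense set of $K$-points, so it is defined over $K$. The elements $\phe(Z_a)-\phe(Z_1)$, for $a$ in the \'etale locus, form a family in $\ker\pi$. By Proposition \ref{Generated} and Lemma \ref{Closed}(a), they generate the group of $K$-points of a closed subgroup of some $(W_r^n)^{[m]}$. By density this group also contains $\phe(Z_0)-\phe(Z_1)$. Thus
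\[ \phe(P)+\phe(E)-\phe(E')\in\ker\pi, \]
which proves the first assertion. Now every $\Phi_Z$ has $K$-rational values on $\Af^1(K)$, and so is defined over $K$.
\end{proof}

\begin{proposition}\label{Finite}
The subgroup $M\subset\ker\pi$ generated by the elements $\phe(Z_a)-\phe(Z_0)$, for all relations $Z$ and all $a\in K$, is a family.
\end{proposition}

\begin{proof}
By Proposition \ref{Generated} it suffices to show that finitely many $Z$ generate $M$.

\textbf{Step 1:} The functions $\Phi_Z$ have bounded order and degree.

Cover $X$ by finitely many charts $X_\alpha$ on which $D$ has an equation $g_\alpha$. Fix expressions for $\phe$ on the charts $X_\alpha\cap U$. Choose $l$ such that $[g_\alpha]^l\theta$ is regular on $X_\alpha$ for each form $\theta$ which occurs there.

Let $Z$ come from $(C,f)$. Let $s$ be the inverse of the coordinate of $\Af^1$, so that $s=1-f$ on $C$. Choose an \'etale neighbourhood $(B,o)$ of $\infty$, with $o$ the only point over $\infty$, over which $C$ splits into pieces that each map into one $X_\alpha$.

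The modulus condition says that $s/g_\alpha$ is regular on such a piece. Hence $[s]^l\theta$ is regular on it, and its trace $\eta$ is regular on $B$. By \eqref{PhiZ}, on $\Arc(B\setminus o)$ the function $\Phi_Z$ is a sum of terms
\[ c_i\,\sigma^{\nu_i}\big\langle[s]^{-l}\eta\big\rangle_{a_i},\qquad\eta\in W_r\Omega^e(B), \]
with $(c_i,\nu_i,a_i)$ taken from a fixed finite list. In particular all $\Phi_Z$ factor through one jet scheme $\Jet_q(\Af^1)$.

For $a\in K^\times$ and an indeterminate $u$ put
\[ \gamma_{Z,a}(u)=\Phi_Z\big(u\,\tau(a)\big)-\Phi_Z(0)\ \in W_r^n\big(uK[u]\big). \]
The arc $s=u^{-1}\tau(a)^{-1}$ lifts to an arc of $B$ with coefficients in $k[[u^{-1}]]$. On it, $\langle[s]^{-l}\eta\rangle_{a_i}$ takes a value in $[u]^l\,W_r(k[[u^{-1}]])$. So there is $\delta$, independent of $Z$ and $a$, such that $\gamma_{Z,a}$ lies in the group
\[ \Gamma=W_r^n\big(uK[u]\big)\cap[u]^\delta\,W_r^n\big(K[[u^{-1}]]\big). \]

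\textbf{Step 2:} A chain condition.

Put $F=K^q$, and let $c\in F^\times$ act on $\Gamma$ by $u\mapsto cu$. Filter $\Gamma$ by Verschiebung and then by degree. We obtain finitely many quotients, each a copy of $K$ on which $c$ acts by $c^w$ for some $w\geq1$. The $w$-th powers in the separably closed field $F$ form a subfield over which $K$ is finite. Hence $\Gamma$ has finite length as a $\mathbb Z[F^\times]$-module.

For $c\in F^\times$ we have $\tau(ca)\equiv c\,\tau(a)\bmod(\eps^q)$, so that $\gamma_{Z,a}(cu)=\gamma_{Z,ca}(u)$. Thus the $\gamma_{Z,a}$ with fixed $Z$ generate a submodule of $\Gamma$. The sum of these submodules is already a finite sum. Evaluation at $u=1$ completes the proof.
\end{proof}

\subsection{Abel's theorem}

\begin{proof}[Proof of Theorems \ref{ThmMain} and \ref{ThmAbel}]
By the definition of $M$, the map $\phe$ induces a homomorphism $A(X)^0\to\sA/M$. It is injective, since $\pi$ is a left inverse by Lemma \ref{Transfer}.

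By Proposition \ref{Finite} and Lemma \ref{Closed}(b), the group $M$ is the kernel on $K$-points of a homomorphism $(W_r^n)^{[m']}\to W_r^{n'}$. Compose it with $\phe-\phe(x_0)$. This gives a morphism $\phe':U^{[m]}\to W_r^{n'}$, for some $m$, which induces an injective homomorphism
\[ A(X)^0=\CH_0(X,D)^0/p^r\longrightarrow W_r^{n'}(K). \]
The same operations apply to $\phe_2$. So $\sigma^m\phe'$ is a function on a jet scheme of $U$ with Abelian components. Together with Proposition \ref{Structure}, this proves Theorem \ref{ThmAbel}.

The image of $A(X)^0$ is generated by the family $\phe'(U(K))$. By Proposition \ref{Generated} and Lemma \ref{Closed}(a), it equals $G(K)$ for a smooth closed subgroup $G$ of some $(W_r^{n'})^{[m'']}$. The morphism $\phe'^{[m'']}$ maps the variety $U^{[m+m'']}$ into $G$. Its image contains $0$ and generates $G(K)$, so $G$ is connected. Finally $G$ is killed by $p^r$, hence unipotent.
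\end{proof}

\subsection{Divisibility}

\begin{proof}[Proof of Theorem \ref{ThmDiv}]
(a) Any two $K$-points lie on a smooth curve, so $\CH_0(X)^0$ is divisible by all integers prime to $p$. Suppose that it is not divisible by $p$. The proof of Theorem \ref{ThmAbel}, with $r=1$ and $D=0$, gives a non-constant Abelian function $\phe$ on $\Arc(X)$. After extracting $p$-th roots we may assume $d\phe\neq0$.

Let $\mathcal X=X\hat\otimes_\tau k[[\eps]]$. Let $\sH$ be the quotient of $\Omega^{e+1}_{\mathcal X/k}[(\eps_1\cdots\eps_e)^{-1}]$ by the sum over $i$ of the subsheaves of forms without pole along $\eps_i=0$. The map $\Res$ is defined on $\sH$ independently of coordinates. On a chart we have $\sH=\bigoplus_a\sH_a^{1+e}$, so $\Res$ is injective. By Lemma \ref{Euler}, the form $d\phe$ is locally the residue of an exact section of $\sH$. These sections glue to a non-zero global section.

Filter $\sH$ by the number of factors $d\eps_i$. The quotients are sums of copies of
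\[ \Omega^j_{\mathcal X/k[[\eps]]}\otimes H^e_{(\eps)}\big(k[[\eps]]\big),\qquad1\leq j\leq e+1 . \]
So one of these sheaves has a non-zero global section. For $j=e+1$ this section is locally exact. After multiplication by a suitable monomial, it is non-zero and killed by all $\eps_i$. It is then a non-zero global $j$-form on $X_k$, locally exact if $j=e+1$. This contradicts the hypothesis.

(b) Every zero-cycle on $Y_L$ is defined over the separable closure of a finitely generated extension of $k_0$. This field has a finite $p$-basis, so (a) gives one implication.

The other is Mumford's argument in the form of \cite[Lemma 2.2]{To}. Let $L$ be a separable closure of $k_0(Y)$, let $\eta\in Y(L)$ be the tautological point, and let $y\in Y(k_0)$. A global $j$-form $\omega$ with $j>0$ gives a homomorphism $\CH_0(Y_L)\to\Omega^j_L$, $z\mapsto z^*\omega$, whose target is killed by $p$. It sends $\eta-y$ to the image of $\omega$ in $\Omega^j_L$. If $\omega\neq0$, this image is non-zero, and so $\eta-y$ is not divisible by $p$.
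\end{proof}

\end{document}
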